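\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\tilde{\mathfrak{h}}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cent}{\mathrm{cent}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fr}{\mathrm{Fr}}
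\newcommand{\im}{\mathrm{im}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}

\begin{document}

\title{The true commutator and the fibers of the commutator map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour proved Drinfeld's conjecture that the central covers of a connected algebraic group $G$ restrict to only finitely many covers of $[G,G]$. We determine the resulting finite group. It indexes the irreducible components of every fiber of the product of $n$ commutators once $n>\dim[G,G]$, or $2n>\dim[G,G]$ in characteristic zero. Both ranges are optimal. We also compute the abelianization of $G(\Fq)$ for large $q$.
\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

In geometric character theory, the linear characters of $G(\Fq)$ are replaced by multiplicative local systems on $G$, which come from central covers of $G$ \cite{Lu,BD}. The analogy has a defect: a linear character kills commutators, but a central cover need not split over the commutator subgroup. Our aim is to compute this defect exactly.

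Let $G$ be a connected algebraic group (smooth, not necessarily affine) over a perfect field $k$. Put $H=[G,G]$ and $d=\dim H$. A \emph{cover} of $G$ is an isogeny onto $G$ from a connected algebraic group. Write $\Pi_\cent(G)$ (resp. $\Pi_\et(G)$) for the inverse limit of the kernels of the central (resp. \'etale) covers, and set
\[
A=\im\bigl(\Pi_\cent(H)\to\Pi_\cent(G)\bigr),\qquad
A^\et=\im\bigl(\Pi_\et(H)\to\Pi_\et(G)\bigr).
\]
Drinfeld conjectured that $A^\et$ is finite, and Kamgarpour proved that both group schemes are finite \cite[Theorems 1.2 and 3.4]{K}. They are the kernels of central covers $\tH\to H$ and $H^\true\to H$. The second is Kamgarpour's \emph{true commutator}. The map
\[
c^n:G^{2n}\to H,\qquad (x_1,y_1,\dots,x_n,y_n)\mapsto[x_1,y_1]\cdots[x_n,y_n]
\]
has a unique lift $\tc^n:G^{2n}\to\tH$ that preserves the identity.

Kamgarpour bounds the order of $A$ by the degree of a multisection of $c^n$, for large $n$. We show that the fibers of $c^n$ give the exact order, and we find how large $n$ has to be. Put
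\[
\kappa=1\ \text{ if }\operatorname{char}k>0,\qquad \kappa=2\ \text{ if }\operatorname{char}k=0.
\]

\begin{thm}\label{t:main}
\begin{enumerate}
\item[(i)] If $\kappa n>d$, then $\tc^n$ is faithfully flat, and all its geometric fibers are integral normal local complete intersections.
\item[(ii)] If $2\kappa n>d$, then $\tc^n$ is dominant with geometrically integral generic fiber.
\item[(iii)] For every $d\geq1$ and every characteristic, there is a group $G$ with $\dim H=d$ for which the fiber of $\tc^n$ over $1$ is reducible whenever $1\leq n\leq d/\kappa$. In positive characteristic, the conclusion of \emph{(ii)} fails for the same group whenever $2n\leq d$.
\end{enumerate}
\end{thm}

The scheme $R_n=(c^n)^{-1}(1)$ parametrizes homomorphisms to $G$ from the fundamental group of a closed orientable surface of genus $n$.

\begin{cor}\label{c:main}
Let $k$ be algebraically closed and $\kappa n>d$. The irreducible components of $R_n$ are pairwise disjoint and have dimension $2n\dim G-d$. The map $\tc^n$ identifies the set of these components with $A^\et$. The multiplicity of each is the order of the identity component $A^0$. Thus
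\[
|A|=\text{the number of components of $R_n$, counted with multiplicity.}
\]
The same count holds for every closed fiber of $c^n$.
\end{cor}

\begin{rem}
Let $k$ be algebraically closed and $2\kappa n>d$. By (ii), the map $\pi_1(G^{2n})\to\pi_1(H^\true)$ of \'etale fundamental groups is onto. Hence
\[
\pi_1(G^{2n})\to\pi_1(H)\to A^\et\to1
\]
is exact. The sequence in \cite[Remark 1.3]{K} has in the middle the quotient $\Pi_\et(H)$ of $\pi_1(H)$, so it concerns only those covers of the variety $H$ that are groups.
\end{rem}

\begin{rem}
For complex semisimple groups, the components of $R_n$ are known for all $n\geq2$ by work of Goldman \cite{Go88} and J.~Li \cite{Li}. Liebeck and Shalev \cite{LiS} treated simple groups in any characteristic by combining Frobenius' character formula with the Lang--Weil estimate, and we use their method of counting. In characteristic zero, Glazer and Hendel \cite{GH} studied flatness and normality for self-convolutions of a \emph{dominant} map to a group $L$. Over $\mathbb Q$, for simply connected $L$, such a map has irreducible fibers after $\dim L+1$ convolutions; see \cite[Theorem 8.13]{BG}. In our setting $c^1$ need not be dominant. Moreover, in characteristic $p$ the group $A^\et$ can be arbitrarily large for unipotent groups of a fixed dimension, as one sees from \cite[Example 3.2]{K}.
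\end{rem}

We now turn to finite fields. Let $\Pi_\disc$ be the analogue of $\Pi_\et$ for the \'etale covers with constant kernel. The next theorem is the main input to Theorem \ref{t:main}. It also shows that the true commutator accounts for all linear characters once the field is large.

\begin{thm}\label{t:finite}
Let $k$ be finite. There is $\epsilon>0$ such that the following hold for every sufficiently large finite extension $\Fq$ of $k$.
\begin{enumerate}
\item[(i)] We have $G(\Fq)^\ab\cong\Pi_\disc(G\otimes\Fq)$, and there is an exact sequence
\[
0\to \mathrm H^1(\Fq,A^\et)\to G(\Fq)^\ab\to G^\ab(\Fq)\to0.
\]
In particular, every linear character of $G(\Fq)$ is the trace function of a multiplicative local system.
\item[(ii)] Every nonlinear irreducible complex representation of $G(\Fq)$ has dimension at least $\epsilon q^{1/2}$.
\end{enumerate}
The exponent $1/2$ is optimal, and \emph{(i)} can fail for small $q$.
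\end{thm}

\begin{rem}
Part (i) is known for commutative groups \cite[\S5]{Lu} and for reductive groups \cite[\S A.3]{Y}. It is close in spirit to the description of definable subgroups by isogenies, due to Hrushovski and Pillay \cite{HP}. For simple groups, Landazuri and Seitz \cite{LaS} proved a bound stronger than (ii), which we use.
\end{rem}

Finally, finiteness itself needs neither a connected group nor a perfect field.

\begin{prop}\label{p:disconnected}
Let $G$ be a smooth group scheme of finite type over any field. The order of $B\cap[G',G']$ is bounded as $G'$ ranges over the central extensions of $G$ by finite commutative group schemes $B$. This is false without smoothness.
\end{prop}

For disconnected groups we prove only this finiteness, not an exact formula. We also do not claim that the range in Theorem \ref{t:main}(ii) is optimal in characteristic zero.

\subsection{Organization of the text}
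In \S\ref{s:covers} we recover $\tH$ from the function field of $G^{2n}$, and we prove Proposition \ref{p:disconnected}. In \S\ref{s:critical} we bound the critical locus of $\tc^n$, which gives flatness and normality. Theorem \ref{t:finite} is proved in \S\ref{s:characters}. In \S\ref{s:fibers} we deduce that the fibers are irreducible. All the examples that show optimality are computed in Appendix \ref{a:examples}.

\section{Covers attached to generating morphisms}\label{s:covers}

\subsection{Rigidity}
\begin{ntn}
Varieties are geometrically integral, and $[x,y]=xyx^{-1}y^{-1}$. A cover $L''$ of $L$ \emph{dominates} a cover $L'$ if there is a homomorphism $L''\to L'$ over $L$. Lifts of pointed morphisms are required to be pointed.
\end{ntn}

\begin{lemma}\label{l:rigid}
Let $L'\to L$ be a cover and let $X$ be a variety. Two morphisms $X\to L'$ that agree in $L$, and agree at one geometric point, are equal.
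\end{lemma}
\begin{proof}
Over $\bar k$, their ratio maps a connected reduced scheme to a finite scheme, so it is constant.
\end{proof}

We refer to this lemma as \emph{rigidity}. It shows that lifts are unique, that a pointed $L$-morphism between covers of $L$ is a homomorphism, and that \'etale covers are central.

\subsection{The largest cover to which a morphism lifts}
\begin{defe}
Let $X$ be a smooth variety with a point $o\in X(k)$, and let $L$ be a connected algebraic group. A morphism $f:X\to L$ is \emph{generating} if $f(o)=1$ and $f(X(\bar k))$ lies in no proper closed subgroup of $L_{\bar k}$. We put $f^r(x_1,\dots,x_r)=f(x_1)\cdots f(x_r)$.
\end{defe}

The idea that the Stein factorization of $f^r$ becomes a group appears in \cite[\S3]{LS}. We need a version that keeps track of inseparability.

\begin{prop}\label{p:stein}
Let $f:X\to L$ be generating. There are a cover $\delta:L_f\to L$ and a lift $\tilde f:X\to L_f$ with the following properties.
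\begin{enumerate}
\item[(i)] For all large $r$, the map $\tilde f^r$ is dominant and $\bar k(L_f)$ is algebraically closed in $\bar k(X^r)$. In particular, the generic fiber of $\tilde f^r$ is geometrically irreducible.
\item[(ii)] $L_f$ dominates every cover of $L$ to which $f$ lifts, also over $\bar k$.
\end{enumerate}
\end{prop}

\begin{proof}
By (ii) and rigidity, the pair $(L_f,\tilde f)$ is unique up to unique isomorphism. By Galois descent we may therefore assume that $k=\bar k$.

\step{1} The closures of the sets $f^r(X^r)$ are irreducible and increasing. They stabilize at a closed submonoid of $L$, which is a subgroup and hence is $L$. For large $r$, let $Y_r$ be the normalization of $L$ in the algebraic closure of $k(L)$ in $k(X^r)$. It is finite over $L$. Since $X^r$ is normal, $f^r$ factors through a dominant morphism $g_r:X^r\to Y_r$.

The map $x\mapsto g_{r+1}(x,o)$ is dominant, so it induces a finite surjection $Y_r\to Y_{r+1}$ over $L$. The degrees of the $Y_r$ over $L$ are thus eventually constant, and from then on these surjections are isomorphisms. We obtain a normal variety $\delta:Y\to L$ and maps $g_r:X^r\to Y$, for large $r$, such that $g_{r+1}(x,o)=g_r(x)$. Fix a large $r$ and put $e=g_r(o,\dots,o)$.

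\step{2} Suppose a function field $E$ is algebraically closed in a function field $E'$, and $Z$ is a variety. Then $E(Z)$ is algebraically closed in $E'(Z)$. Indeed, we may take $Z$ smooth and affine, and integral closure commutes with smooth base change \cite[6.14.4]{EGA}. Applying this to one factor at a time shows that $k(Y\times Y)$ is algebraically closed in $k(X^r\times X^r)$.

The field $g_{2r}^*k(Y)$ is algebraic over a subfield of $k(L\times L)$. Hence
\[
g_{2r}=\mu\circ(g_r\times g_r)
\]
for a rational map $\mu$ from $Y\times Y$ to $Y$ that covers the multiplication of $L$. It is a morphism, because $Y\times Y$ is normal and $\delta$ is finite. Since $g_r$ is dominant, $\mu(y,e)=y$.

\step{3} Let $\Gamma$ be the group of automorphisms of the variety $Y$ that cover a left translation of $L$. For $y\in Y(k)$, the map $\mu(y,-)$ covers such a translation. It is therefore finite of degree one, so it lies in $\Gamma$. It sends $e$ to $y$, so $\Gamma$ is transitive on $Y(k)$.

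Stabilizers lie in the finite group $\mathrm{Aut}(Y/L)$. A general point thus has trivial stabilizer, and by transitivity so does every point. It follows that $y\mapsto\mu(y,-)$ is a bijection $Y(k)\to\Gamma$ that carries $\mu$ to composition. So $\mu$ is a group law on $Y(k)$. The map $(y,y')\mapsto(y,\mu(y,y'))$ is finite of degree one, hence an isomorphism, and so inversion is a morphism. Thus $Y$ is a cover of $L$.

\step{4} Put $L_f=Y$ and $\tilde f(x)=g_r(x,o,\dots,o)$. Rigidity gives $\tilde f^s=g_s$ for all large $s$, which proves (i). Suppose $f$ lifts to a cover $L'$. Then $k(L')$ embeds in $k(X^r)$ and is algebraic over $k(L)$. This gives a pointed morphism $Y\to L'$ over $L$, which proves (ii).
\end{proof}

\subsection{Comparison with the true commutator}
Apply Proposition \ref{p:stein} to $c=c^1$. We obtain a cover $\delta:H_c\to H$ and a lift $\{-,-\}:G\times G\to H_c$. As in \cite[Lemma 3.8]{K}, put ${}^gh=\{g,\delta h\}h$. By rigidity, this is an action of $G$ on $H_c$ by group automorphisms, and
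\begin{equation}\label{e:identities}
\begin{gathered}
\{x,yy'\}=\{x,y\}\cdot{}^y\{x,y'\},\qquad \{xx',y\}={}^x\{x',y\}\cdot\{x,y\},\\
\{x,y\}^{-1}=\{y,x\},\qquad\{x,1\}=1,\qquad{}^{\delta h}h'=hh'h^{-1}.
\end{gathered}
\end{equation}

If $G'\to G$ is a central cover, its restriction to $H$ is $[G',G']$. The commutator map of $G'$ descends to a lift of $c$ to $[G',G']$. Therefore $H_c$ dominates $[G',G']$. For the converse we quote the following result.

\begin{thm}[{\cite[Lemma 4.2 and Corollary 4.7]{K}}]\label{t:K}
Over an algebraically closed field, there is an \'etale cover $G_1\to G$ such that $[G_1,G_1]$ dominates every \'etale cover of $H$ to which $c$ lifts.
\end{thm}

\begin{prop}\label{p:compare}
We have $H_c=\tH$, $A^\et=A/A^0$ and $H^\true=\tH/A^0$. There is an \'etale cover $G_1\to G$, defined over $k$, with $[G_1,G_1]=H^\true$. The group $A^\et$ attached to $G_1$ is trivial.
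\end{prop}

\begin{proof}
First let $k=\bar k$, and put $C=\ker\delta$. Take $G_1$ as in Theorem \ref{t:K}. The \'etale covers $H_1=[G_1,G_1]$ and $H_c/C^0$ dominate each other, so they coincide. We construct a central cover $G_2$ of $G$ with $[G_2,G_2]=H_c$. In characteristic zero we take $G_2=G_1$.

In characteristic $p$, the map $\delta_1:H_c\to H_1$ has infinitesimal kernel, and it is $G_1$-equivariant by rigidity. Let $\Fr^a:G'\to G_1$ be the iterated relative Frobenius, where $G'=G_1^{(p^{-a})}$, and put $H'=[G',G']$. For large $a$ there is a homomorphism $\phi:H'\to H_c$ with $\delta_1\phi=\Fr^a|_{H'}$. Let $G'$ act on $H_c$ through $G$, and consider the surjective homomorphism
\[
\pi:H_c\rtimes G'\to G_1,\qquad(h,g)\mapsto\delta_1(h)\Fr^a(g).
\]
Both $\delta_1$ and $\Fr^a$ are bijective on $k$-points, so
\[
\Delta:=(\ker\pi)_\red=\{(\phi(g)^{-1},g):g\in H'\}.
\]
This subgroup is normal, and its scheme-theoretic intersection with $H_c$ is trivial. Hence $G_2=(H_c\rtimes G')/\Delta$ is a cover of $G$ that contains $H_c$, with commutative quotient $G'/H'$. Comparing dimensions gives $[G_2,G_2]=H_c$. By rigidity, $[u,v]=\{\bar u,\bar v\}$ on $G_2\times G_2$, where bars denote images in $G$. So the kernel of $G_2\to G$ is central.

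For general $k$, replace each $G_i$ by the reduced identity component of the fiber product over $G$ of its finitely many Galois conjugates. The result descends to $k$ and is again \'etale, resp. central. Its commutator subgroup is unchanged, because that subgroup was already maximal.

Now $A$ is the inverse limit of the groups $\ker([G',G']\to H)$ over the central covers $G'$ of $G$, and $A^\et$ is the same limit over the \'etale covers. Hence $A=C$ and $A^\et=C/C^0$. Finally, an \'etale cover $G'$ of $G_1$ is an \'etale cover of $G$, so $[G',G']\to[G_1,G_1]$ is an isomorphism.
\end{proof}

\subsection{Disconnected groups}
\begin{proof}[Proof of Proposition \ref{p:disconnected}]
Here $[G',G']$ is the smallest closed subgroup scheme through which the commutator map factors. That map descends to $G\times G$, which is smooth. We may therefore take the field to be algebraically closed and replace $G'$ by $G'_\red$.

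Let $g_1,\dots,g_t$ represent the components of $G$. The morphism
\[
f:(G^0\times G^0)^t\to L=[G,G^0],\qquad(x_i,y_i)_i\mapsto\prod_i[g_ix_i,y_i]
\]
is generating, and it lifts to the cover $L'=[G',G'^0]$ of $L$. By Proposition \ref{p:stein}, $|B\cap L'|\leq\deg(L_f\to L)$.

The image of $B\cdot G'^0$ in $G'/L'$ is central and has index at most $t$ on points. By Schur's theorem, the smooth group $[G',G']/L'$ is finite, of order bounded in terms of $t$. Multiplying the two bounds gives the result. The non-smooth counterexample is in \S\ref{a:nonsmooth}.
\end{proof}

\section{Critical points of the commutator map}\label{s:critical}

In this section $k$ is algebraically closed. Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $\tH$. We identify every tangent space of $\tH$ with $\fh$ by left translation.

\subsection{The image of the differential}
For $x\in G$, let $D_x:\fg\to\fh$ be the differential of $\{x,-\}$ at $1$. We also write $x$ for the action of $x$ on $\fh$. By \eqref{e:identities} and the definition of the action,
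\[
D_{xx'}=xD_{x'}+D_x,\qquad D_x\circ d\delta=x-1.
\]
For $\lambda\in\fh^*$ put
\[
G_\lambda=\{x\in G:\lambda D_x=0\}.
\]
The second formula shows that elements of $G_\lambda$ fix $\lambda$. The first then shows that $G_\lambda$ is a closed subgroup. The next lemma is a variant of Goldman's tangent space calculation \cite{Go84}.

\begin{lemma}\label{l:differential}
The functional $\lambda$ kills the image of $d\tc^n$ at $(x_1,y_1,\dots,x_n,y_n)$ if and only if all the $x_i$ and $y_i$ lie in $G_\lambda$.
\end{lemma}

\begin{proof}
Let $n=1$. By \eqref{e:identities}, the two partial differentials at $(x,y)$ are $-yxy^{-1}D_y$ and $yD_x$. If $x,y\in G_\lambda$, then $\lambda$ kills both.

Conversely, suppose $\lambda$ kills both. From $\lambda yD_x=0$ we get $x\in G_{\lambda y}$, hence $\lambda yx=\lambda y$. The other condition then reads $\lambda D_y=0$. Thus $y\in G_\lambda$, so $\lambda y=\lambda$ and $x\in G_\lambda$.

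In general, let $I_i$ be the image of $d\tc^1$ at $(x_i,y_i)$. The image of $d\tc^n$ is the sum of the spaces $([x_{i+1},y_{i+1}]\cdots[x_n,y_n])^{-1}I_i$. The lemma follows by descending induction on $i$, since $G_\lambda$ fixes $\lambda$.
\end{proof}

\begin{lemma}\label{l:proper}
If $\lambda\neq0$, then $G_\lambda$ has codimension at least $\kappa$ in $G$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{\lambda:G_\lambda=G\}$, viewed as a space of left invariant $1$-forms on $\tH$. We first show that $\Lambda=0$.

The subspace $\Lambda$ is cut out by finitely many of the conditions $\lambda D_x=0$. By Lemma \ref{l:differential}, for large $r$ it is therefore the annihilator of the image of $d\tc^r$ at some point, and hence at a general point. Put $E=k(\tH)$ and $E'=k(G^{2r})$. Then
\[
\ker(E'\otimes_E\Omega_E\to\Omega_{E'})=E'\otimes_k\Lambda.
\]
In characteristic zero this kernel vanishes.

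In characteristic $p$, the formula says that a derivation of $E$ extends to $E'$ exactly when it pairs to zero with $\Lambda$. The derivations that extend form an $E$-subspace $\mathcal D$ that is closed under brackets and $p$-th powers. By Jacobson's Galois correspondence for extensions of exponent one, $\mathcal D=\mathrm{Der}(E/E_0)$ for a field $E_0$ between $E^p$ and $E$. If $\Lambda\neq0$, there is $u\in E_0\setminus E^p$. Then $du\in E\otimes\Lambda$, so $du$ vanishes in $\Omega_{E'}$, and $u$ is a $p$-th power in $E'$. This is impossible, because $E$ is algebraically closed in $E'$ by Propositions \ref{p:stein} and \ref{p:compare}.

So $G_\lambda\neq G$ for $\lambda\ne0$. In characteristic zero, $\fh\subset\fg$ and $D_x=\mathrm{Ad}(x)-1$. Hence $G_\lambda$ is the stabilizer of any extension of $\lambda$ to $\fg$. Its codimension is even, being the dimension of a coadjoint orbit.
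\end{proof}

\subsection{Flatness and normality}
\begin{prop}\label{p:flat}
If $2\kappa n\geq d$, then $\tc^n$ is smooth on a dense open set. If $\kappa n>d$, then $\tc^n$ is flat and its closed fibers are normal local complete intersections.
\end{prop}

\begin{proof}
By Lemma \ref{l:differential}, the critical locus is the image in $G^{2n}$ of
\[
\{([\lambda],z)\in\mathbb P(\fh^*)\times G^{2n}:z\in G_\lambda^{2n}\}.
\]
By Lemma \ref{l:proper}, it has codimension at least $2\kappa n-d+1$. This proves the first statement.

If $\kappa n>d$, this codimension is at least $d+3$. Every component of a fiber has codimension at most $d$, so it meets the smooth locus of $\tc^n$ and has codimension exactly $d$. Since source and target are smooth, $\tc^n$ is flat and its fibers are local complete intersections. They are regular in codimension two, hence normal.
\end{proof}

\section{Characters of $G(\Fq)$}\label{s:characters}

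\begin{ntn}
In this section $k$ is finite, $\Fq$ ranges over its finite extensions, and $X_q=X(\Fq)$. Constants may depend on the groups and morphisms fixed over $k$, but not on $q$ or on a representation. The symbol $\bE$ denotes the average over a finite set.
\end{ntn}

We use Lang's theorem and two counting results.
\begin{enumerate}
\item[(LW)] Among the fibers of a fixed morphism of finite type, one of dimension $e$ has $O(q^e)$ points over $\Fq$. It has $q^e(1+O(q^{-1/2}))$ points if it is geometrically irreducible \cite{LW}.
\item[(CDM)] For each formula $\varphi(x;t)$ in the language of rings there is a constant $C$ with the following property. Every nonempty set defined by $\varphi$ over $\Fq$, for any value of the parameters $t$, has size between $q^e/C$ and $Cq^e$ for some integer $e\geq0$ \cite{CDM}.
\end{enumerate}

\subsection{Linear characters}
\begin{lemma}\label{l:equi}
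Let $f:X\to L$ be generating, and let $P_q=\delta(L_f(\Fq))$. Fix a sufficiently large $r$. The image under $f^r$ of the uniform probability measure on $X_q^r$ is within $O(q^{-1/2})$, in the $\ell^1$ norm, of the uniform probability measure on $P_q$. For large $q$, the set $f(X_q)$ generates $P_q$.
\end{lemma}

\begin{proof}
Over a dense open subset of $L_f$, the fibers of $\tilde f^r$ are geometrically irreducible of dimension $r\dim X-\dim L$. So (LW) gives the estimate on $L_f(\Fq)$, and we push it forward by $\delta$. For large $q$, the subgroup of $P_q$ generated by $f(X_q)$ then contains more than half of $P_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(i)]
We first show that, for every $q$,
\begin{equation}\label{e:disc}
\Pi_\disc(G\otimes\Fq)\cong G_q/\delta(\tH_q).
\end{equation}
Let $\Fr$ be the $q$-Frobenius, and let $G'\to G$ be an \'etale cover over $\Fq$ with kernel $B$. Lang's theorem gives an exact sequence
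\[
G'_q\to G_q\to B(\bar k)/(\Fr-1)B(\bar k)\to0.
\]
The cover $G'/(\Fr-1)B$ has constant kernel and gives the same quotient of $G_q$. Hence $\Pi_\disc(G\otimes\Fq)$ is the quotient of $G_q$ by the intersection of the images of all the groups $G'_q$. Each image contains $\delta(\tH_q)$, because $\tH$ dominates $[G',G']$.

Take $G_1$ from Proposition \ref{p:compare} and put $J=G_1^\ab$. Let $G'$ be the pullback to $G_1$ of the Lang isogeny $\Fr-1:J\to J$. It is an extension of $J$ by $H^\true$, so it is connected, and it is an \'etale cover of $G$. Since $\Fr-1$ kills $J_q$, the image of $G'_q$ in $G_1$ is $H^\true(\Fq)$. As $\tH_q\to H^\true(\Fq)$ is bijective, this proves \eqref{e:disc}.

By Lemma \ref{l:equi}, $\delta(\tH_q)=[G_q,G_q]$ for large $q$. By Lang's theorem, $H_q/\delta(\tH_q)=\mathrm H^1(\Fq,A^\et)$ and $G_q/H_q=G^\ab(\Fq)$. This gives the isomorphism and the exact sequence. Every linear character of $G_q$ thus factors through the constant kernel of a cover. Pushing out that cover gives the required local system.
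\end{proof}

\subsection{Stabilizers of linear characters}
The next lemma is the key to the exponent $1/2$. Equidistribution gives only a small saving. We show that the set in question is definable, and (CDM) then improves the saving to a full power of $q$.

\begin{lemma}\label{l:key}
Let $N$ be a connected normal subgroup of a connected algebraic group $M$. Let $\theta$ be a nontrivial linear character of $[M_q,N_q]$ that is invariant under conjugation by $N_q$. Put
\[
K=\{x\in M_q:\theta([x,y])=1\text{ for all }y\in N_q\}.
\]
Then $\bE_{x\in M_q,\,y\in N_q}\,\theta([x,y])=|K|/|M_q|=O(q^{-1})$.
\end{lemma}

\begin{proof}
For fixed $x$, the map $y\mapsto\theta([x,y])$ is a character of $N_q$. This gives the equality. For the estimate we may assume that $q$ is large. Put $L=[M,N]$.

\step{1} Apply Lemma \ref{l:equi} to the commutator map $M\times N\to L$. The average of $\theta$ over $[M_q,N_q]$ is zero, so $(|K|/|M_q|)^r=O(q^{-1/2})$. Thus $|K|/|M_q|\to0$, uniformly in $\theta$.

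\step{2} Choose $s$ and $x_1,\dots,x_s\in M(\bar k)$ so that the closure of the product of sets $[x_1,N]\cdots[x_s,N]$ has the largest possible dimension. This closure is stable under right multiplication by every commutator $[x,y]$, so it equals $L$. By semicontinuity of fiber dimension, the map
\[
\Phi:M^s\times N^s\to M^s\times L,\qquad(x,y)\mapsto\Bigl(x,\prod_i[x_i,y_i]\Bigr)
\]
is dominant. Let $W$ be a dense open set on which $\Phi$ is flat. Let $V_j\subset M^j$ be the image of $W$ under projection to the first $j$ coordinates; it is open.

Suppose $(x_1,\dots,x_{j-1})$ is an $\Fq$-point of $V_{j-1}$. The points $x$ with $(x_1,\dots,x_{j-1},x)\notin V_j$ form a proper closed subset of $M$. By (LW), it has at most $C_1|M_q|/q$ rational points, for a fixed constant $C_1$. We may assume that $|K|>C_1|M_q|/q$, since otherwise we are done. Choosing one coordinate at a time, we then find a point $x\in K^s\cap V_s$.

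\step{3} For this $x$, put
\[
T=\Bigl\{\prod_i[x_i,y_i]:y\in N_q^s\Bigr\}\subset\ker\theta.
\]
The fiber $W_x$ is a nonempty open subset of $N^s$. By (LW) it contains at least half of $N_q^s$. The nonempty fibers of $W_x\to L$ have dimension $s\dim N-\dim L$. Hence $|T|\geq\eta|L_q|$ for a constant $\eta>0$.

Choose a maximal family of disjoint translates $t_iT$ with $t_i\in\ker\theta$. It has at most $1/\eta$ members, and maximality gives
\[
\ker\theta=\bigcup_it_iTT^{-1}.
\]
So $\ker\theta$, and with it $K$, is defined by a formula that does not depend on $q$ or $\theta$. The parameters are $x$, the $t_i$ and the coefficients of the equations of the groups. By (CDM), either $|K|\geq q^{\dim M}/C$ or $|K|\leq Cq^{\dim M-1}$. Step 1 excludes the first alternative for large $q$.
\end{proof}

\subsection{Representations of small dimension}
Let $\rho$ be an irreducible representation of $G_q$ of dimension $m$. Schur's lemma and the orthogonality relations give
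\begin{equation}\label{e:schur}
\bE_{x,y\in G_q}\,\rho([x,y])=m^{-2}\cdot\mathrm{id}.
\end{equation}

\begin{lemma}\label{l:small}
\begin{enumerate}
\item[(i)] The least dimension of a nonlinear irreducible representation of $G_q$ tends to infinity with $q$.
\item[(ii)] Let $N$ be a connected normal subgroup of $G$. There is $\epsilon>0$ such that, if $m<\epsilon q$ and $\rho(N_q)$ is abelian, then $N_q$ acts by scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m>1$, the average of $\rho$ over $[G_q,G_q]$ is zero. Taking $\rho$ unitary, \eqref{e:schur} and Lemma \ref{l:equi} give $m^{-2r}=O(q^{-1/2})$. This proves (i).

For (ii), let $\theta$ be a linear character of $N_q$ that occurs in $\rho$. Its stabilizer in $G_q$ has index at most $m$, and it is the set $K$ of Lemma \ref{l:key} for $M=G$. For small $\epsilon$, that lemma forces $\theta$ to be trivial on $[G_q,N_q]$. So $\theta$ is $G_q$-invariant, and $N_q$ acts through $\theta$.
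\end{proof}

\begin{lemma}\label{l:unipotent}
Theorem \ref{t:finite}\emph{(ii)} holds when $G$ is unipotent.
\end{lemma}

\begin{proof}
We use induction on $\dim G$. Suppose $1<m<\epsilon q^{1/2}$ with $\epsilon$ small. By induction, $\rho(H_q)$ is abelian. By Lemma \ref{l:small}(ii), $H_q$ acts through a linear character $\theta$. This character is $G_q$-invariant, and it is nontrivial on $[G_q,G_q]$. Now \eqref{e:schur} and Lemma \ref{l:key}, with $M=N=G$, give $m^{-2}=O(q^{-1})$. This is a contradiction for small $\epsilon$.
\end{proof}

Over any perfect field, let $U$ be the largest connected normal unipotent subgroup of $G$. By the structure theorems of Chevalley and Rosenlicht (see \cite{Br}), there is an isogeny
\begin{equation}\label{e:structure}
S\times Z\to G/U
\end{equation}
with $S$ semisimple and simply connected, and $Z$ semiabelian.

\begin{prop}\label{p:gap}
Let $U$ be a connected normal unipotent subgroup of $G$ for which there is an isogeny \eqref{e:structure}. There is $\epsilon>0$ such that, for large $q$, if $m<\epsilon q$ and $\rho(U_q)$ is abelian, then $m=1$.
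\end{prop}

\begin{proof}
By Lemma \ref{l:small}(ii), $U_q$ acts by scalars. So $\rho$ induces a homomorphism $\bar\rho:(G/U)_q\to\mathrm{PGL}_m(\mathbb C)$.

For large $q$, the group $S_q$ is a product of quasisimple groups of Lie type over fields with at least $q$ elements. By \cite{LaS}, a nontrivial complex projective representation of such a group has dimension at least $(q-1)/2$ when $q$ is large. Hence $\bar\rho$ kills the image of $S_q$ if $\epsilon$ is small.

Let $e$ be the exponent of $U(\bar k)$. Suppose $x\in G_q$ maps into the image of $Z_q$. Then $[x,y]\in U_q$ for every $y\in G_q$, so $\rho([x,y])$ is a scalar $e$-th root of unity. It follows that $\rho(x)^e$ is a scalar. Thus the image of $Z_q$ in $\mathrm{PGL}_m(\mathbb C)$ has order at most $|Z_q/eZ_q|\leq|Z(\bar k)[e]|$.

The image of $S_q\times Z_q$ has index in $(G/U)_q$ at most the degree of \eqref{e:structure}. So the image of $\bar\rho$ has bounded order. That order is at least $m^2$, because $\rho$ is irreducible. Lemma \ref{l:small}(i) now gives $m=1$.
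\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(ii)]
Suppose $m<\epsilon q^{1/2}$ with $\epsilon$ small. Then $\rho(U_q)$ is abelian by Lemma \ref{l:unipotent}, so $m=1$ by Proposition \ref{p:gap}. The optimality statements are proved in \S\ref{a:p}.
\end{proof}

\begin{cor}\label{c:exp}
In Proposition \ref{p:gap}, suppose that $U=\exp\mathfrak u$ for a nilpotent Lie algebra $\mathfrak u$ over $k$ of class less than $\operatorname{char}k$. Then, for large $q$, the nonlinear irreducible representations of $G_q$ have dimension at least $\epsilon q$.
\end{cor}

\begin{proof}
By the orbit method \cite{Kaz}, the irreducible representations of $U_q$ have dimensions that are powers of $q$. So $\rho(U_q)$ is abelian whenever $m<q$.
\end{proof}

\section{Fibers of the commutator map}\label{s:fibers}

\subsection{Irreducibility over finite fields}
\begin{prop}\label{p:count}
Let $k$ be finite, and let $\gamma,\epsilon>0$. Assume that $A^\et$ is trivial, and that for large $q$ the nonlinear irreducible representations of $G_q$ have dimension at least $\epsilon q^{\gamma/2}$. If $\gamma n>d$, then the fiber of $c^n$ over every $h\in H(\bar k)$ is nonempty and irreducible.
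\end{prop}

\begin{proof}
Take $q$ large, and such that $h$ and all components of its fiber are defined over $\Fq$. By Frobenius' formula, the fiber has
\[
|G_q|^{2n-1}\sum_\chi\frac{\overline{\chi(h)}}{\chi(1)^{2n-1}}
\]
rational points, where $\chi$ runs over the irreducible characters of $G_q$.

By Theorem \ref{t:finite}(i), $[G_q,G_q]=H_q$. So the linear characters contribute $|G_q|^{2n}/|H_q|$. The others contribute, in absolute value, at most
\[
|G_q|^{2n-1}(\epsilon^2q^\gamma)^{-n}\sum_\chi\chi(1)^2=O(|G_q|^{2n}q^{-\gamma n}).
\]
Since $\gamma n>d$, the fiber has $(1+o(1))q^{2n\dim G-d}$ points. Each of its components has dimension at least $2n\dim G-d$. By (LW), there is exactly one component.
\end{proof}

\subsection{Arbitrary fields}
\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $k$ is algebraically closed. Part (iii) is proved in Appendix \ref{a:examples}.

\step{1} Suppose that $\kappa n>d$ and that $A^\et$ is trivial. We show that all fibers of $c^n$ are nonempty and geometrically irreducible. By Propositions \ref{p:stein} and \ref{p:compare}, the generic fiber of $c^r$ has this property for some $r$.

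Spread out $G$ and $H$ to smooth group schemes $\mathcal G\supset\mathcal H$ over a finitely generated subring $R\subset k$. We may arrange that they have geometrically connected fibers, that $\mathcal H$ is closed in $\mathcal G$, and that $c$ maps $\mathcal G\times\mathcal G$ to $\mathcal H$.

For a morphism of finite presentation, the set of points with nonempty geometrically irreducible fiber is constructible \cite[9.7.7]{EGA}. After localizing $R$, this set for $c^r$ contains an open subset of $\mathcal H$ that surjects onto $\operatorname{Spec}R$. Let $s$ be a closed point of $\operatorname{Spec}R$; its residue field is finite. Then $\mathcal H_s=[\mathcal G_s,\mathcal G_s]$. Moreover, the group $A^\et$ attached to $\mathcal G_s$ is trivial, since $c^r$ factors through the true commutator of $\mathcal G_s$.

If $\operatorname{char}k=0$, we also spread out the subgroup $U=\exp\mathfrak u$ and the isogeny \eqref{e:structure}, and we invert all primes up to $\dim U$.

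Proposition \ref{p:count} now applies to each $\mathcal G_s$ with $\gamma=\kappa$. This follows from Theorem \ref{t:finite}(ii) when $\kappa=1$, and from Corollary \ref{c:exp} when $\kappa=2$. So the constructible set for $c^n$ contains all closed points of $\mathcal H$. Since $\mathcal H$ is Jacobson, this set is all of $\mathcal H$.

\step{2} Let $G$ be arbitrary and $\kappa n>d$. Step 1 applies to the cover $G_1$ of Proposition \ref{p:compare}. By rigidity, the map $c^n$ for $G_1$ is the composite
\[
G_1^{2n}\to G^{2n}\xrightarrow{\ \tc^n\ }\tH\to H^\true.
\]
The first arrow is surjective and the last is bijective. Hence every closed fiber of $\tc^n$ is nonempty and irreducible. With Proposition \ref{p:flat}, this proves (i) for closed fibers. It follows for all geometric fibers by constructibility.

\step{3} Let $2\kappa n>d$. By Proposition \ref{p:flat}, $\tc^n$ is dominant and $E'=k(G^{2n})$ is separable over $E=k(\tH)$. The identity $\{x,y\}^{-1}=\{y,x\}$ gives
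\[
G^{2n}\times_{\tH}G^{2n}\cong(\tc^{2n})^{-1}(1),
\]
which is integral by (i). So $E'\otimes_EE'$ is a domain, and therefore $E$ is algebraically closed in $E'$. The extension $E'/E$ is thus regular, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
For $h\in H(k)$, the map $\tc^n$ restricts to a faithfully flat morphism from $(c^n)^{-1}(h)$ to the $A$-torsor $\delta^{-1}(h)$. Its fibers are integral of dimension $2n\dim G-d$. The points of the torsor are permuted simply transitively by $A(k)=A^\et$, and each local ring of the torsor has length $|A^0|$. By flatness, this length is the multiplicity of the corresponding component.
\end{proof}

\appendix
\section{Computing the extremal examples}\label{a:examples}

\subsection{Positive characteristic}\label{a:p}
Let $G$ be $\Ga\times\Ga^d$ over $\Fp$, with the group law
\[
(x,u)(y,v)=\bigl(x+y,\ (u_j+v_j+x^{p^j}y)_{1\leq j\leq d}\bigr).
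\]
For $d=1$ this is a fake Heisenberg group in the sense of \cite{BD}. The commutator has coordinates $x^{p^j}y-xy^{p^j}$. No nonzero additive polynomial in these coordinates vanishes identically, because the monomials $x^{p^{i+j}}y^{p^i}$ are distinct. Hence $H=\Ga^d$.

Let $\omega$ be the standard symplectic form on $\bA^{2n}$, and let $\Fr$ raise coordinates to the $p$-th power. Then $c^n$ is the projection $G^{2n}\to\bA^{2n}$ followed by
\[
b(z)=\bigl(\omega(\Fr\,z,z),\dots,\omega(\Fr^dz,z)\bigr).
\]
The set $b^{-1}(0)$ is a cone, hence connected. Corollary \ref{c:main}, applied with large $n$, shows that $A^\et$ is trivial. So $c^n$ and $\tc^n$ have homeomorphic geometric fibers.

Let $1\leq n\leq d$, and suppose $b(z)=0$. Then $z,\Fr\,z,\dots,\Fr^dz$ span an isotropic subspace, which has dimension at most $n$. These vectors are therefore linearly dependent. It follows that their span is stable under $\Fr$, and so is defined over $\Fp$. Conversely, $b$ vanishes on every isotropic subspace defined over $\Fp$. Thus $b^{-1}(0)$ is the union of the Lagrangian subspaces defined over $\Fp$, and $R_n$ is reducible. If $n<d$, the same argument shows that $(0,\dots,0,1)$ is not even in the image of $c^n$.

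If $2n<d$, then $b$ is not dominant. If $2n=d$, then $b$ is generically finite by Proposition \ref{p:flat}, and it is invariant under $\mathrm{Sp}_{2n}(\Fp)$. Its geometric generic fiber therefore has more than one point. This proves Theorem \ref{t:main}(iii) in characteristic $p$.

Now take $d=1$. For $q>p$, the group $G(\Fq)$ is nonabelian and its center has index at most $q$. It thus has a nonlinear irreducible representation of dimension at most $q^{1/2}$. For $q=p$, it is abelian of order $p^2$, whereas $\Pi_\disc(G)$ has order $p$ by \eqref{e:disc}. This proves the last sentence of Theorem \ref{t:finite}.

\subsection{Characteristic zero}
Let $G=\Ga^d\rtimes\Gm$, where $\Gm$ acts by scalars. Then $\tH=H=\Ga^d$, and
\[
[(u,s),(v,t)]=\bigl((1-t)u+(s-1)v,\,1\bigr).
\]
The part of $R_n$ over the identity of $\Gm^{2n}$ is closed of dimension $2nd$. Over any other point of $\Gm^{2n}$, the map $c^n$ is linear and surjective. So the rest of $R_n$ is nonempty of dimension $2n+(2n-1)d$. If $2n\leq d$, this is at most $2nd$, and $R_n$ is reducible. This completes the proof of Theorem \ref{t:main}(iii).

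\subsection{Non-smooth groups}\label{a:nonsmooth}
Let $G=\alpha_p\times\Ga$. For each $s\geq1$, the biadditive map
\[
\bigl((a,x),(a',x')\bigr)\mapsto\bigl(ax',\,ax'^{\,p},\,\dots,\,ax'^{\,p^{s-1}}\bigr)
\]
defines a central extension $G'$ of $G$ by $B=\alpha_p^s$. The commutator of lifts of $(a,0)$ and $(0,x)$ is $(ax^{p^j})_{0\le j<s}$. No nonzero linear form vanishes on this map, while every proper subgroup scheme of $\alpha_p^s$ is killed by such a form. Hence $[G',G']=B$, whose order $p^s$ is unbounded.

\end{document}
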